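\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Qb{{\bar\Q}}
\newcommand\Gm{{\mathbb G}_{\rm m}}
\newcommand\OO{{\mathcal O}}
\newcommand\UU{{\mathcal U}}
\newcommand\bb{{\mathbf b}}

\title{Unit equations with a prescribed number of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

It goes back to Siegel that, for a number field~$K$ and a positive
integer~$c$, the equation
$$
\varepsilon+\eta=c
$$
has only finitely many solutions in units $\varepsilon,\eta$ of~$K$.
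Let $\rho_K(c)$ be the number of its ordered solutions. Following
Nagell~\cite{Na70}, the units occurring for $c=1$ are called {\it
exceptional}. Thus $\rho_K(1)$ is the number of exceptional units
of~$K$.

The symmetries of the equation impose the congruences
\begin{equation}
\label{econg}
\rho(1)\equiv 0\mbox{ or }2 \pmod 6,\qquad
\rho(2)\equiv 1\pmod 2,\qquad
\rho(c)\equiv 0\pmod 2\quad(c\ge3)
\end{equation}
on $\rho=\rho_K$. Indeed, the interchange of $\varepsilon$ and~$\eta$
fixes only the solution $1+1=2$. Also, the group of order~$6$ generated
by $\varepsilon\mapsto1-\varepsilon$ and
$\varepsilon\mapsto1/\varepsilon$ permutes the exceptional units, and
the only possible short orbit consists of the two primitive sixth roots
of unity.

Much work has been devoted to the size of $\rho_K(c)$.
Evertse~\cite{Ev84} proved that $\rho_K(c)\le3\cdot7^{3d}$ for fields of
degree~$d$. Grant~\cite{Gr96} constructed fields with many exceptional
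units, and Niklasch~\cite{Ni97} studied the largest counts attained in a
given signature, once or infinitely often. Tinkov\'a, Waller and
Ziegler~\cite{TWZ25} showed that $\rho_K$ has finite support unless~$K$
contains a real quadratic field. (If it does, the traces of the quadratic
units make the support infinite.)

Exact values are harder to obtain in infinite families, since one has to
rule out every unexpected solution. Local conditions can force
$\rho_K(1)=0$; see Triantafillou~\cite{Tr21}. Very recently
Lu~\cite{Lu26} proved conjectures of Nagell and Niklasch on small degrees.
He showed that $\rho_K(1)\in\{0,6,12,18,42\}$ for cubic fields, and that
in each degree from $3$ to~$6$ infinitely many fields of unit rank~$2$
have exactly six exceptional units which generate the field.

Here we solve the inverse problem: {\sl which numbers of solutions
actually occur?} To our knowledge, it was not known even whether every
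multiple of~$6$ is the number of exceptional units of some field. It
turns out that~(\ref{econg}) is the only restriction, and that all the
values of~$c$ can be treated at once.

\begin{theorem}
\label{tmain}
Let $\rho\colon\Z_{>0}\to\Z_{\ge0}$ have finite support. Then
$\rho=\rho_K$ for some number field~$K$ if and only if $\rho$
satisfies~{\rm(\ref{econg})}.

More precisely, assume~{\rm(\ref{econg})} and put
$h=\lfloor\rho(1)/6\rfloor+\sum_{c\ge2}\lfloor\rho(c)/2\rfloor$. Let
$d\ge4h+10$ be an integer, even if $\rho(1)\equiv2\pmod6$. Then for
large~$X$ there are $\gg X^{1/(2d-2)}$ pairwise non-isomorphic
fields~$K$ of degree~$d$ with $|D_K|\le X$ and $\rho_K=\rho$.
\end{theorem}

The parity condition on~$d$ is necessary, because
$\rho_K(1)\equiv2\pmod6$ means that $\sqrt{-3}\in K$.

\begin{corollary}
Every non-negative integer congruent to $0$ or~$2$ modulo~$6$ is the
number of exceptional units of infinitely many number fields. Every
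finite set of positive integers containing~$2$ is, for infinitely many
number fields, exactly the set of positive integers which are sums of two
units.
\end{corollary}

For exceptional units alone we can also prescribe the signature.

\begin{theorem}
\label{tsig}
Let $h,r_1,r_2$ be non-negative integers with $r_1+r_2\ge2h+2$ and
$d=r_1+2r_2\ge5$. Then for large~$X$ there are $\gg X^{1/(2d-2)}$
pairwise non-isomorphic fields~$K$ of signature $(r_1,r_2)$, with
$|D_K|\le X$, having exactly $6h$ exceptional units.
\end{theorem}

Our fields are variants of those of Ankeny, Brauer and
Chowla~\cite{ABC56}, whose explicit units were applied to Diophantine
equations by Halter-Koch, Lettl, Peth\H o and Tichy~\cite{HLPT99}. The
wanted solutions are built into the defining polynomial, and the work
lies in showing that there are no others. In Section~\ref{sfun} we bound
the exponents of a solution in terms of the degree alone, using a theorem
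of Amoroso, Masser and Zannier~\cite{AMZ17}. In Section~\ref{sabc} we
show that the explicit units almost always generate the whole unit group;
this relies on a lemma of Sprindzhuk~\cite{Sp93} and a counting argument
of Bilu and Luca~\cite{BL05}. Only finitely many candidate solutions
remain, and Sections~\ref{sgen} and~\ref{sproof} remove the unwanted ones
by a general choice of the coefficients.

\subsection{Notation and conventions}

We view $\Qb$ as a subfield of~$\C$. {\bf The letter $k$ always stands
for $\Q$ or $\Q(\sqrt{-3})$.} Its completion, $\R$ or~$\C$, is denoted
by~$k_\infty$, and its finite unit group by~$W$. We write $\OO_K$ for the
ring of integers of a number field~$K$, and $D_K$ for its absolute
discriminant.

The letter $\tau$ denotes a positive rational integer. A property holds
for {\it almost all}~$\tau$ if it fails for $o(T)$ integers
$\tau\in[T,2T]$ as $T\to\infty$. Implied constants may depend on
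everything except $\tau$, $T$ and~$X$.

\section{Auxiliary results}

We shall use four known theorems. The first is Hilbert's irreducibility
theorem, in the form given in \cite[Sections~9.2, 9.4 and~9.7]{Se97}.

\begin{theorem}
\label{thil}
Let $g(t,x)\in k[t,x]$ be monic and separable in~$x$. For almost
all~$\tau$, the polynomial $g(\tau,x)$ is separable, and its Galois group
over~$k$ is the same permutation group as that of $g(t,x)$ over~$k(t)$.
\end{theorem}

\begin{theorem}[Schmidt~\cite{Sc95}]
\label{tsch}
There are $O(X^{(d+2)/4})$ number fields~$K$ of degree~$d$ with
$|D_K|\le X$.
\end{theorem}

In the next two statements $C$ is a smooth projective irreducible curve
over~$\Qb$, of genus~$g$, and $F=\Qb(C)$. The degree of a function is the
number of its poles, counted with multiplicities.

\begin{theorem}[Brownawell and Masser~\cite{BM86}]
\label{tbm}
Let $z_1,\ldots,z_4\in F^\ast$ have all their zeros and poles in a finite
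set~$S$. If $z_1+\cdots+z_4=0$ and no proper non-empty subsum vanishes,
then every quotient $z_i/z_j$ has degree at most $3(|S|+2g)$.
\end{theorem}

A subgroup of $\Gm^N(F)$ is {\it constant-free} if its image under any
surjective homomorphism $\Gm^N\to\Gm$ contains no constants other than
roots of unity.

\begin{theorem}[Amoroso, Masser and Zannier {\cite[Theorem~1.2]{AMZ17}}]
\label{tamz}
Let $\Delta\subset\Gm^N(F)$ be a finitely generated constant-free
subgroup, and $V$ a subvariety of $\Gm^N$ defined over~$\Qb$. Consider
the points $P\in C(\Qb)$ such that, for some $\delta\in\Delta\setminus
V(F)$, the value $\delta(P)$ is defined and lies on~$V$. These points
have bounded height.
\end{theorem}

\section{Sums of two parametric units}
\label{sfun}

Let $Q,P_1,\ldots,P_r\in\OO_k[x]$ be monic and non-constant. Put
\begin{equation}
\label{ef}
G=P_1\cdots P_r,\qquad f(t,x)=\bigl(Q(x)+t\bigr)G(x)-1,\qquad n=\deg_xf.
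\end{equation}
The equation $f=0$ says that $t=\varphi(x)$, where $\varphi=1/G-Q$ is a
rational function of degree~$n$. In particular, $f$ is absolutely
irreducible.

\begin{definition}
\label{dadm}
The system $(Q;P_1,\ldots,P_r)$ is {\it admissible} if $n\ge5$ and the
following conditions hold.
\begin{enumerate}
\item The polynomials $P_j$ are distinct and irreducible over~$k_\infty$.
\item The degree of $Q$ is $1$ or~$2$, and it is~$1$ if $k\ne\Q$.
\item\label{itwo} The Galois group of $f$ over $\Qb(t)$ is doubly
transitive.
\end{enumerate}
\end{definition}

{\bf An admissible system is fixed in this section and the next.} Let
$\Gamma\subset k(x)^\ast$ be the group of the functions
$$
u=\zeta P_1^{a_1}\cdots P_r^{a_r}\qquad(\zeta\in W,\ a_j\in\Z).
$$
This expression is unique, and we put $\|u\|=\max_j|a_j|$.

Let $F=\Qb(C)$ be the splitting field of $f$ over $\Qb(t)$, and let
$x_1,\ldots,x_n\in F$ be the roots. They are integral over $\Qb[t]$.
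By~(\ref{ef}), each $u(x_i)$ with $u\in\Gamma$ is a unit of the integral
closure of $\Qb[t]$ in~$F$.

\begin{proposition}
\label{pconst}
If $u,v\in\Gamma$ and $u(x_1)/v(x_2)\in\Qb$, then $u,v\in W$.
\end{proposition}

\begin{proof}
An automorphism fixing $x_2$ and sending $x_1$ to~$x_3$ gives
$u(x_1)=u(x_3)$. By double transitivity, all the $u(x_i)$ are equal.
Hence $u(x_1)$ lies in $\Qb(t)$, and so it is a unit of $\Qb[t]$, that
is, a constant. Therefore $u$ and~$v$ are constant.
\end{proof}

\begin{proposition}
\label{pfun}
There is a number $B(n)$, {\bf depending only on~$n$}, such that any
$u,v\in\Gamma$ with $u+v\ne0$ and
\begin{equation}
\label{efour}
u(x_1)+v(x_1)-u(x_2)-v(x_2)=0
\end{equation}
satisfy $\|u\|,\|v\|\le B(n)$.
\end{proposition}

\begin{proof}
If a proper subsum of~(\ref{efour}) vanishes, then the four terms cancel
in pairs. Since $u+v\ne0$, either $u(x_1)=v(x_2)$, or both
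$u(x_1)=u(x_2)$ and $v(x_1)=v(x_2)$. In either case $u,v\in W$ by
Proposition~\ref{pconst}.

Otherwise we apply Theorem~\ref{tbm}, with $S$ the set of poles of~$t$.
The extension $F/\Qb(t)$ has degree at most~$n!$, and it ramifies only
over the critical values of~$\varphi$, of which there are at most $2n-2$.
Hence $|S|$ and the genus of~$C$ are bounded in terms of~$n$. It follows
that $u(x_1)/u(x_2)$ has degree at most some $B(n)$. So do its conjugates
$u(x_1)/u(x_j)$, $j\ge2$. The product $\prod_ju(x_j)$ is a unit of
$\Qb[t]$, so $u(x_1)^n$ is a constant multiple of
$\prod_j\bigl(u(x_1)/u(x_j)\bigr)$. Thus $\|u\|\le\deg u(x_1)\le B(n)$.
The same argument applies to~$v$.
\end{proof}

Now we specialize. Comparing two conjugates eliminates the right-hand
side of the unit equation, which is why the next result is uniform
in~$c$.

\begin{proposition}
\label{pexp}
Let $\tau$ be sufficiently large, let $f(\tau,x)$ be irreducible
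over~$k$, and let $\xi$ be one of its roots. If $u,v\in\Gamma$ and
$u(\xi)+v(\xi)\in k^\ast$, then $\|u\|,\|v\|\le B(n)$.
\end{proposition}

\begin{proof}
Consider the finitely generated group
$$
\Delta=\bigl\{\bigl(u(x_1),v(x_1),u(x_2),v(x_2)\bigr):u,v\in\Gamma\bigr\}
\subset\Gm^4(F).
$$
A monomial in the coordinates of an element of~$\Delta$ has the form
$u_1(x_1)/v_1(x_2)$ with $u_1,v_1\in\Gamma$. If it is constant, then it
is a root of unity, by Proposition~\ref{pconst}. Thus $\Delta$ is
constant-free. Let $V$ be given by $z_1+z_2=z_3+z_4$. If $\tau$ is large
enough, no point $P\in C(\Qb)$ with $t(P)=\tau$ belongs to the set of
bounded height from Theorem~\ref{tamz}.

Take such a point~$P$, and let $u,v$ be as in the statement. Both
$x_1(P)$ and $x_2(P)$ are conjugate to~$\xi$ over~$k$, so the
element~$\delta\in\Delta$ attached to $(u,v)$ satisfies $\delta(P)\in V$.
Hence $\delta\in V(F)$, which is~(\ref{efour}). Since $u+v\ne0$,
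Proposition~\ref{pfun} applies.
\end{proof}

\section{Fields of Ankeny--Brauer--Chowla type}
\label{sabc}

When $f(\tau,x)$ is irreducible over~$k$, we write $K_\tau=k(\xi)$, where
$f(\tau,\xi)=0$. This field has absolute degree $d=n[k:\Q]$, and
$u(\xi)$ is a unit of~$K_\tau$ for every $u\in\Gamma$. Put $e=\deg Q$.

\begin{proposition}
\label{proots}
For large $\tau$ with $f(\tau,x)$ irreducible over~$k$, the following
holds.
\begin{enumerate}
\item\label{iroots} Each of the $n-e$ roots of $G$ is within $O(1/\tau)$
of exactly one root of $f(\tau,x)$. The other $e$ roots of $f(\tau,x)$
are $O(\tau^{1/e})$.
\item\label{isig} The field $K_\tau$ has $r+1$ archimedean places. If
$k=\Q$, the number of real places is the number of linear polynomials
among $Q,P_1,\ldots,P_r$.
\item\label{ireg} The units $P_1(\xi),\ldots,P_r(\xi)$ are independent,
and their regulator is $O\bigl((\log\tau)^r\bigr)$.
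\item\label{idisc} We have $|D_{K_\tau}|\ll\tau^{2d-2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The polynomial $G$ is separable and $f(\tau,x)/\tau=G+(QG-1)/\tau$. This
gives the roots close to those of~$G$. Further,
$\tau^{-n/e}f(\tau,\tau^{1/e}z)$ tends to $z^{n-e}(z^e+1)$. So the
remaining roots are asymptotic to $-\tau$ if $e=1$, and to $\pm
i\sqrt\tau$ if $e=2$. This proves Part~\ref{iroots}.

If $k=\Q$, uniqueness shows that the root close to a real root of~$G$ is
real, and so is the large root when $e=1$. The other roots are not real.
If $k\ne\Q$, all the polynomials $Q,P_j$ are linear, and the $n=r+1$
roots give distinct complex places. In both cases we obtain one
place~$w_j$ for each~$P_j$, and one further place from the large roots.
This proves Part~\ref{isig}.

By Part~\ref{iroots} and the relation $(Q(\xi)+\tau)G(\xi)=1$, we have
$$
\log|P_j(\xi)|_{w_i}=-\delta_{ij}\log\tau+O(1)\qquad(1\le i,j\le r),
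$$
whence Part~\ref{ireg}. Finally, the discriminant of $f(\tau,x)$ is
$O(\tau^{2n-2})$, and $(2n-2)[k:\Q]\le2d-2$.
\end{proof}

The next statement adapts a lemma of Sprindzhuk
\cite[Section~8.6]{Sp93}; see also \cite[Section~4]{BL05}.

\begin{proposition}
\label{pspr}
For large~$T$, any number field is isomorphic to $K_\tau$ for at most
$2\cdot n!$ integers $\tau\in[T,2T]$.
\end{proposition}

\begin{proof}
Label the roots of each $f(\tau,x)$ so that the first $n-e$ of them
approach the roots of~$G$ in a fixed order. An isomorphism $K_\tau\to K$
determines an embedding $k\to K$, and an ordering of the $n$ embeddings
$K\to\C$ over~$k$. There are at most $2\cdot n!$ possibilities for these
data.

Suppose that $\tau\ne\tau'$ give the same data, and let $\xi,\xi'\in\OO_K$
be the corresponding generators. They are distinct, because
$\varphi(\xi)=\tau$ and $\varphi(\xi')=\tau'$. By
Proposition~\ref{proots}, Part~\ref{iroots},
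$$
1\le\bigl|N_{K/k}(\xi-\xi')\bigr|\ll T^{-(n-e)}\cdot T\le T^{-2}.
$$
This is impossible for large~$T$.
\end{proof}

\begin{theorem}
\label{tunits}
For almost all~$\tau$, the polynomial $f(\tau,x)$ is irreducible
over~$k$, and $u\mapsto u(\xi)$ is an isomorphism of~$\Gamma$ onto the
unit group of~$K_\tau$.
\end{theorem}

\begin{proof}
Write $K=K_\tau$. By Theorem~\ref{thil}, we may assume that $f(\tau,x)$
has doubly transitive Galois group over~$k$. Then every element of
$K\setminus k$ generates $K$ over~$k$, and $K/k$ is not Galois. Hence $W$
is the group of all roots of unity in~$K$. By Proposition~\ref{proots},
our map is injective for large~$\tau$, and its image $\Gamma(\xi)$ has
finite index in~$\OO_K^\ast$.

We first bound this index, by the method of \cite[Sections~4
and~6]{BL05}. By Theorem~\ref{tsch} and Proposition~\ref{pspr}, only
$O(T^{1/2})$ integers $\tau\in[T,2T]$ satisfy
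$|D_{K_\tau}|\le(2T)^{2/(d+2)}$. So we may assume that
$|D_K|>\tau^{2/(d+2)}$. Let $\eta\notin W$ be a unit of~$K$, and let $H$
be the largest absolute value of its conjugates. Then $K=k(\eta)$, so the
relative discriminant of $K/k$ divides the discriminant of~$\eta$. Thus
$|D_K|\ll H^{2n(n-1)}$, and $\log H\gg\log\tau$, with constants
independent of~$\eta$. Every non-zero vector of the logarithmic unit
lattice therefore has length $\gg\log\tau$. By Minkowski's theorem, the
regulator of~$K$ is $\gg(\log\tau)^r$ (compare
Silverman~\cite{Si84}). Together with Proposition~\ref{proots},
Part~\ref{ireg}, this gives $[\OO_K^\ast:\Gamma(\xi)]\le N_0$, where $N_0$
does not depend on~$\tau$.

Now let $p\le N_0$ be a prime and $u\in\Gamma\setminus\Gamma^p$. Then $u$
is not a $p$-th power in $k(x)$, so $z^p-u$ is irreducible over $k(x)$.
Since $u$ defines a unit of $k[t,x]/(f)$, we can form the algebra
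$$
A=\bigl(k[t,x]/(f)\bigr)[z]/(z^p-u).
$$
It is free of rank $np$ over $k[t]$, and $A\otimes k(t)$ is a field.
Choose a primitive element of this field lying in~$A$, and apply
Theorem~\ref{thil} to its characteristic polynomial. We find that
$A/(t-\tau)=K[z]/(z^p-u(\xi))$ is a field for almost all~$\tau$. For
these~$\tau$, the number $u(\xi)$ is not a $p$-th power in~$K$.

There are finitely many primes $p\le N_0$, and each $\Gamma/\Gamma^p$ is
finite. So for almost all~$\tau$ the last conclusion holds for all such
$p$ and~$u$ simultaneously. If a prime~$p$ divided the index, there would
be a unit $\eta\notin\Gamma(\xi)$ with $\eta^p=u(\xi)$, $u\in\Gamma$.
Necessarily $u=v^p$ with $v\in\Gamma$. Then $\eta/v(\xi)$ is a root of
unity, hence lies in~$W$, and $\eta\in\Gamma(\xi)$, a contradiction.
\end{proof}

\section{The generic polynomial}
\label{sgen}

Fix integers $m>h\ge0$ and positive integers $c_1,\ldots,c_h$. Fix also
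degrees $e_0,\ldots,e_m\in\{1,2\}$, all equal to~$1$ if $k\ne\Q$. For
$0\le j\le m$ put
$$
Y_j=x+b_j\quad\mbox{if }e_j=1,\qquad
Y_j=x^2+s_jx+b_j\quad\mbox{if }e_j=2.
$$
The coefficients $b_j,s_j$ are independent variables. We denote their
list by~$\bb$ and their number by~$M$. Our generic polynomial is
\begin{equation}
\label{egen}
\Phi(\bb,x)=Y_0Y_1\cdots Y_m\,(Y_1-c_1)\cdots(Y_h-c_h)-1,
\end{equation}
and {\bf we assume that its $x$-degree $n$ is at least~$5$.}

Substituting $\beta\in\OO_k^M$ for~$\bb$ in
\begin{equation}
\label{esys}
(Y_0;\ Y_1,\ldots,Y_m,\ Y_1-c_1,\ldots,Y_h-c_h),
\end{equation}
we obtain a system $(Q;P_1,\ldots,P_r)$ with $r=m+h$. For this system
$f(\tau,x)=\Phi(\beta_\tau,x)$, where $\beta_\tau$ is obtained
from~$\beta$ by adding $\tau$ to the coordinate~$b_0$.

\begin{proposition}
\label{pmon}
There is a non-zero polynomial $Z_0\in k[\bb]$ such that
condition~{\rm\ref{itwo}} of Definition~{\rm\ref{dadm}} holds whenever
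$Z_0(\beta)\ne0$.
\end{proposition}

\begin{proof}
We first show that the Galois group of $\Phi$ over $k(\bb)$ contains the
alternating group~$A_n$. Write $Y_0Y_m=H_0+sx+s'$ with $x^2\mid H_0$, and
$\Phi=Y_0Y_mG_0-1$. Since $m>h$, the polynomial $G_0$ does not involve
the coefficients of $Y_0$ or~$Y_m$. Let $L$ be the algebraic closure of
the field generated over~$k$ by the coefficients of $H_0$ and~$G_0$.
Counting transcendence degrees, we see that $s,s'$ are algebraically
independent over~$L$. We have
$$
\Phi=G_0\cdot(\psi+sx+s'),\qquad\psi=H_0-1/G_0\in L(x).
$$

The function $\psi+sx$ has degree~$n$ and a pole at infinity. Its
critical points other than poles satisfy $\psi'(x)=-s$. They are thus
transcendental over~$L$, so $\psi''$ does not vanish there. The
derivative with respect to~$s$ of a critical value is the corresponding
critical point, so these critical values are distinct. Hence the Galois
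group of~$\Phi$ over $\overline{L(s)}(s')$, which is generated by the
inertia groups over the finite points, is generated by transpositions.
Being transitive, it is~$S_n$. (This is Hilbert's classical argument on
Morse functions; see \cite[Section~4.4]{Se92}.) So the group over
$L(s,s')$ is~$S_n$ too.

The splitting field of $Y_0Y_m$ over $L(s,s')$ is a Galois extension of
degree at most~$24$ which contains $k(\bb)$. The group of~$\Phi$ over it
is normal of index at most~$24$ in~$S_n$. As $n\ge5$, it contains~$A_n$,
and our first claim follows.

Let $\Lambda$ be the algebraic closure of the field generated over~$k$ by
the variables in~$\bb$ other than~$b_0$. The group of $\Phi$ over
$\Lambda(b_0)$ is normal in the group over $k(\bb)$. It is transitive,
because $\Phi$ is linear in~$b_0$ with coprime coefficients. Hence it
contains $A_n$ and is doubly transitive.

Define $G$ and $\varphi$ as in Section~\ref{sfun}, for the generic
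system~(\ref{esys}) or for a specialization of it, and put
$$
\Psi(x,x')=G(x)G(x')\frac{\varphi(x')-\varphi(x)}{x-x'}
=\frac{G(x)G(x')\bigl(Q(x)-Q(x')\bigr)+G(x)-G(x')}{x-x'}.
$$
Double transitivity is equivalent to the irreducibility of~$\Psi$ as a
polynomial in~$x'$, over the field of rational functions in~$x$ with
algebraically closed constants. No value of~$x$ makes the last numerator
vanish identically in~$x'$. So double transitivity is equivalent to the
absolute irreducibility of~$\Psi$. The generic $\Psi$ is therefore
absolutely irreducible. By the Bertini--Noether theorem
\cite[Proposition~9.4.3]{FJ08}, it remains so under all specializations
outside a hypersurface.
\end{proof}

The ring $R=k[\bb,x]/(\Phi)$ is a domain, free over $k[\bb]$ with basis
$1,x,\ldots,x^{n-1}$. Let $y_j\in R$ be the image of~$Y_j$. Then
\begin{equation}
\label{ecoord}
b_j=y_j-x\quad\mbox{or}\quad b_j=y_j-x^2-s_jx,\qquad
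y_0^{-1}=y_1\cdots y_m(y_1-c_1)\cdots(y_h-c_h).
\end{equation}
It follows that $x$, the $s_j$ and $y_1,\ldots,y_m$ are algebraically
independent generators of the fraction field of~$R$.

Let $\UU\subset R^\ast$ be generated by $W$, by $y_1,\ldots,y_m$ and by
$y_1-c_1,\ldots,y_h-c_h$. Whenever $\beta$ gives an admissible system,
specialization identifies $\UU$ with~$\Gamma$. We define $\|u\|$ for
$u\in\UU$ accordingly. Let us solve our equations in~$\UU$.

\begin{proposition}
\label{pform}
Let $\nu(c)$ be the number of indices $i$ with $c_i=c$. For a positive
integer~$c$, the number of pairs $(u,v)\in\UU^2$ with $u+v=c$ is
$$
\begin{cases}
6\nu(1)&\mbox{if $c=1$ and $k=\Q$},\\
6\nu(1)+2&\mbox{if $c=1$ and $k=\Q(\sqrt{-3})$},\\
2\nu(2)+1&\mbox{if $c=2$},\\
2\nu(c)&\mbox{if $c\ge3$}.
\end{cases}
$$
\end{proposition}

\begin{proof}
The solutions in~$W$ are $1+1=2$ and, if $k\ne\Q$, the two solutions of
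$u+v=1$ in primitive sixth roots of unity. Now let $u$ be non-constant,
and suppose that it depends on~$y_i$. Both $u$ and~$v$ are products of
functions of one variable. So differentiating $u+v=c$ with respect
to~$y_i$ gives $u/v\in k(y_i)$. If $u$ depended on a second variable,
then $u/v$ would be constant, and so would~$u$. Thus $u,v\in k(y)$, where
$y=y_i$.

By the Riemann--Hurwitz formula, $u$ takes the values $0,c,\infty$ at no
fewer than $\deg u+2$ points. These points are zeros or poles of $u$
or~$v$. Hence $i\le h$ and $\deg u=1$. One of the points $0,c_i,\infty$
is the common pole of $u$ and~$v$, and the other two are their zeros.

If the pole is $\infty$, then $\{u,v\}=\{\zeta y,\,-\zeta(y-c_i)\}$ with
$\zeta\in W$, and $c=\zeta c_i$. So $\zeta=1$ and $c=c_i$. If the pole is
$0$ or~$c_i$, then $\{u,v\}$ is, respectively,
$$
\left\{\zeta\,\frac{y-c_i}y,\ \frac{\zeta'}y\right\}
\quad\mbox{or}\quad
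\left\{\zeta\,\frac y{y-c_i},\ \frac{-\zeta'}{y-c_i}\right\}
\qquad(\zeta,\zeta'\in W).
$$
Here the sum is constant exactly when $\zeta'=\zeta c_i$, and then it
equals~$\zeta$. This forces $c=c_i=\zeta=\zeta'=1$. So the index~$i$
contributes six ordered solutions for $c=1$ if $c_i=1$, and two ordered
solutions for $c=c_i$ otherwise.
\end{proof}

A non-constant sum $u+v$ may still lie in $k[\bb]$. For instance,
$y_1-y_2=b_1-b_2$ when $Y_1$ and~$Y_2$ are linear. Quadratic factors
prevent this.

\begin{proposition}
\label{pquad}
If $e_1=\cdots=e_m=2$, then $k(y_1,\ldots,y_m)\cap k[\bb]=k$.
\end{proposition}

\begin{proof}
Let $A(\bb)$ belong to the intersection. We differentiate in the
coordinates $x$, $s_j$, $y_1,\ldots,y_m$, using~(\ref{ecoord}). For
every~$j$ with $e_j=2$, differentiation with respect to~$s_j$ gives
$$
\frac{\partial A}{\partial s_j}(\bb)
-x\,\frac{\partial A}{\partial b_j}(\bb)=0.
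$$
Since $1$ and $x$ are linearly independent over $k[\bb]$, the
polynomial~$A$ involves neither $s_j$ nor~$b_j$. If $e_0=2$, it is
constant. If $e_0=1$, then $A=A(b_0)$ with $b_0=y_0-x$, and
differentiation with respect to~$x$ gives $A'(b_0)=0$.
\end{proof}

\section{Choice of the coefficients}
\label{sproof}

We now prove Theorems~\ref{tmain} and~\ref{tsig}. The necessity
of~(\ref{econg}) was shown in the introduction. We apply
Section~\ref{sgen} in three cases.

In the first two, $\rho$, $h$ and~$d$ are as in Theorem~\ref{tmain}. The
list $c_1,\ldots,c_h$ contains the number~$1$ exactly
$\lfloor\rho(1)/6\rfloor$ times, and each $c\ge2$ exactly
$\lfloor\rho(c)/2\rfloor$ times.

\begin{description}
\item[Case A:] $\rho(1)\equiv0\pmod6$. Take $k=\Q$ and $m=\lceil
d/2\rceil-h-1$. Let $e_1=\cdots=e_m=2$ and $e_0\equiv d\pmod2$. Then
$n=d$.

\item[Case B:] $\rho(1)\equiv2\pmod6$. Take $k=\Q(\sqrt{-3})$ and
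$m=d/2-h-1$, with all $e_j=1$. Then $n=d/2$.

\item[Case C:] $h,r_1,r_2$ are as in Theorem~\ref{tsig}. Take $k=\Q$,
$m=r_1+r_2-h-1$ and $c_1=\cdots=c_h=1$. Choose the $e_j$ so that $r_1$ of
the polynomials~(\ref{esys}) are linear and $r_2$ are quadratic. This is
possible because $\lfloor r_1/2\rfloor+\lfloor r_2/2\rfloor\ge h$. Then
$n=d$.
\end{description}

In every case $m>h$ and $n\ge5$. Call a positive integer~$c$ {\it
relevant} if we are in Case~A or~B, or if $c=1$. By
Proposition~\ref{pform}, for every relevant~$c$ the equation $u+v=c$ has
the required number of solutions in~$\UU$: namely $\rho(c)$ in Cases~A
and~B, and $6h$ in Case~C. We have to transfer this count to number
fields.

Let $\mathcal E$ be the set of pairs $(u,v)\in\UU^2$ with
$\|u\|,\|v\|\le B(n)$ and $u+v\notin k$. This set is finite, and it is
defined before any choice of~$\beta$. For $(u,v)\in\mathcal E$ write
\begin{equation}
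\label{eexp}
u+v=A_0(\bb)+A_1(\bb)x+\cdots+A_{n-1}(\bb)x^{n-1},\qquad A_i\in k[\bb].
\end{equation}
We attach to $(u,v)$ a non-zero polynomial function $Z_{u,v}$ on the {\it
real} vector space $k_\infty^M$. If $A_i\ne0$ for some $i\ge1$, we put
$Z_{u,v}=A_i$ for one such~$i$. Otherwise $u+v=A_0$ is a non-constant
element of $k[\bb]$, and we proceed as follows.
\begin{itemize}
\item In Case~A this cannot happen, by Proposition~\ref{pquad}.
\item In Case~B we put $Z_{u,v}={\rm Im}\,A_0$. It is non-zero, because
a non-constant complex polynomial takes non-real values.
\item In Case~C we put $Z_{u,v}=A_0-1$.
\end{itemize}

Choose $\beta\in\OO_k^M$ with the following properties: $Z_0$ and all the
$Z_{u,v}$ are non-zero at~$\beta$; the polynomials $P_j$ are distinct;
and the quadratic ones among them have negative discriminant. The first
two requirements exclude the zeros of one non-zero polynomial function.
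The third concerns only $k=\Q$, and it holds for arbitrary integers~$s_j$
once the~$b_j$ are large enough. The lattice points satisfying it are
therefore Zariski dense, and $\beta$ exists. By Proposition~\ref{pmon},
the resulting system is admissible.

Call $\tau$ {\it good} if the conclusions of Propositions~\ref{pexp}
and~\ref{proots} and of Theorem~\ref{tunits} hold for it, and if
$Z_{u,v}(\beta_\tau)\ne0$ for all $(u,v)\in\mathcal E$. Each
$Z_{u,v}(\beta_\tau)$ is a polynomial in~$\tau$ with non-zero constant
term. Hence almost all~$\tau$ are good.

\begin{proposition}
\label{pbij}
Let $\tau$ be good and $c$ relevant. Then specialization is a bijection
from the solutions of $u+v=c$ in~$\UU$ onto the solutions of
$\varepsilon+\eta=c$ in units of~$K_\tau$.
\end{proposition}

\begin{proof}
The $k$-algebra homomorphism $R\to K_\tau$ given by
$\bb\mapsto\beta_\tau$ and $x\mapsto\xi$ maps $\UU$ isomorphically onto
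the unit group, by Theorem~\ref{tunits}. So distinct solutions in~$\UU$
give distinct solutions in~$K_\tau$.

Conversely, let $\varepsilon+\eta=c$, and let $u,v\in\UU$ be the
preimages of $\varepsilon,\eta$. By Proposition~\ref{pexp}, we have
$\|u\|,\|v\|\le B(n)$. Suppose that $u+v\notin k$, so that
$(u,v)\in\mathcal E$. The numbers $1,\xi,\ldots,\xi^{n-1}$ are linearly
independent over~$k$. Hence~(\ref{eexp}) gives
$$
A_0(\beta_\tau)=c,\qquad A_1(\beta_\tau)=\cdots=A_{n-1}(\beta_\tau)=0.
$$
In each case this implies $Z_{u,v}(\beta_\tau)=0$, contrary to the choice
of~$\tau$. Thus $u+v$ is a constant, and this constant is~$c$.
\end{proof}

For good~$\tau$ we conclude that $\rho_{K_\tau}=\rho$ in Cases~A and~B.
In Case~C we have $\rho_{K_\tau}(1)=6h$, and the signature is $(r_1,r_2)$
by Proposition~\ref{proots}, Part~\ref{isig}. In all cases $K_\tau$ has
degree~$d$.

Finally, put $T=\kappa X^{1/(2d-2)}$ with a small fixed $\kappa>0$. For
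large~$X$ there are at least $T/2$ good integers $\tau\in[T,2T]$. They
satisfy $|D_{K_\tau}|\le X$ by Proposition~\ref{proots},
Part~\ref{idisc}. By Proposition~\ref{pspr}, they give at least
$T/(4\cdot n!)$ non-isomorphic fields. Theorems~\ref{tmain}
and~\ref{tsig} are proved.\qed

\section{Concluding remarks}

\begin{enumerate}
\item
In view of~\cite{TWZ25}, Theorem~\ref{tmain} describes all the
functions~$\rho_K$ for fields without real quadratic subfields. We do not
describe the functions of infinite support arising from the other fields.

\item
Theorem~\ref{tsig} produces exactly $6h$ exceptional units in degree
$\max\{2h+2,5\}$. Evertse's bound requires only a degree $\gg\log h$. We
do not know the true order of growth of the least possible degree.

\item
Our method does not give totally real fields in Theorem~\ref{tmain}. When
$k=\Q$, any two linear factors in~(\ref{egen}) differ by a rational
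integer, which then lies, up to sign, in the support of~$\rho_K$. It
would be interesting to know whether every finite set of positive
integers containing~$2$ is the support of~$\rho_K$ for a totally real
field~$K$.
\end{enumerate}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AMZ17}
{\sc F.~Amoroso, D.~Masser, U.~Zannier}, Bounded height in pencils of
finitely generated subgroups, {\it Duke Math. J.} {\bf 166} (2017),
2599--2642.

\bibitem{ABC56}
{\sc N.~C.~Ankeny, R.~Brauer, S.~Chowla}, A note on the class-numbers of
algebraic number fields, {\it Amer. J. Math.} {\bf 78} (1956), 51--61.

\bibitem{BL05}
{\sc Yu.~F.~Bilu, F.~Luca}, Divisibility of class numbers: enumerative
approach, {\it J. Reine Angew. Math.} {\bf 578} (2005), 79--91.

\bibitem{BM86}
{\sc W.~D.~Brownawell, D.~W.~Masser}, Vanishing sums in function fields,
{\it Math. Proc. Cambridge Philos. Soc.} {\bf 100} (1986), 427--434.

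\bibitem{Ev84}
{\sc J.-H.~Evertse}, On equations in $S$-units and the Thue--Mahler
equation, {\it Invent. Math.} {\bf 75} (1984), 561--584.

\bibitem{FJ08}
{\sc M.~D.~Fried, M.~Jarden}, {\it Field Arithmetic}, 3rd ed., Springer,
2008.

\bibitem{Gr96}
{\sc D.~Grant}, Sequences of fields with many solutions to the unit
equation, {\it Rocky Mountain J. Math.} {\bf 26} (1996), 1017--1029.

\bibitem{HLPT99}
{\sc F.~Halter-Koch, G.~Lettl, A.~Peth\H o, R.~F.~Tichy}, Thue equations
associated with Ankeny--Brauer--Chowla number fields, {\it J. London
Math. Soc.} {\bf 60} (1999), 1--20.

\bibitem{Lu26}
{\sc J.~Lu}, Exceptional units in cubic fields and fields of unit rank
two, arXiv:2612.01250.

\bibitem{Na70}
{\sc T.~Nagell}, Sur un type particulier d'unit\'es alg\'ebriques, {\it
Ark. Mat.} {\bf 8} (1970), 163--184.

\bibitem{Ni97}
{\sc G.~Niklasch}, Counting exceptional units, {\it Collect. Math.} {\bf
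48} (1997), 195--207.

\bibitem{Sc95}
{\sc W.~M.~Schmidt}, Number fields of given degree and bounded
discriminant, {\it Ast\'erisque} {\bf 228} (1995), 189--195.

\bibitem{Se92}
{\sc J.-P.~Serre}, {\it Topics in Galois Theory}, Jones and Bartlett,
1992.

\bibitem{Se97}
{\sc J.-P.~Serre}, {\it Lectures on the Mordell--Weil Theorem}, 3rd ed.,
Vieweg, 1997.

\bibitem{Si84}
{\sc J.~H.~Silverman}, An inequality relating the regulator and the
discriminant of a number field, {\it J. Number Theory} {\bf 19} (1984),
437--442.

\bibitem{Sp93}
{\sc V.~G.~Sprindzhuk}, {\it Classical Diophantine Equations}, Lecture
Notes in Math. {\bf 1559}, Springer, 1993.

\bibitem{TWZ25}
{\sc M.~Tinkov\'a, R.~Waller, V.~Ziegler}, Sums of two units in number
fields, preprint, 2025.

\bibitem{Tr21}
{\sc N.~Triantafillou}, There are no exceptional units in number fields
of degree prime to~$3$ where $3$ splits completely, {\it Proc. Amer.
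Math. Soc. Ser.~B} {\bf 8} (2021).

\end{thebibliography}
}

\end{document}
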